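\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tP}{\widetilde P}
\newcommand{\oOmega}{\overline{\Omega}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
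\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{abstract}
Alexeev and Brion defined a finite morphism from Lafforgue's
compactification of the torus quotient of a thin Schubert cell to the
moduli space of stable toric varieties over the Grassmannian, and they
expected it to be a closed embedding. We prove this for all cells of rank
at most two, and disprove it in every higher rank. The failure is
universal: up to a smooth base change, the normalization map of every
affine toric variety occurs in this morphism, already for generic line
arrangements in the plane. The morphism is not injective for $13$ lines.
Its fibers are also unbounded for the compactifications of
$\PGL_r^N/\PGL_r$, $r\ge 3$.
\end{abstract}

\title[Lafforgue's compactifications and stable toric varieties]
{Lafforgue's compactifications and moduli of stable toric varieties}
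\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Consider the Grassmannian of $r$-planes in a graded vector space
$E_1\oplus\cdots\oplus E_n$, a thin Schubert cell in it, and the quotient
$X$ of this cell by the torus which rescales the summands. The space of
$n$ hyperplanes in general position in $\bP^{r-1}$ arises in this way, and
so does the homogeneous space $\PGL_r^n/\PGL_r$. Lafforgue \cite{La}
compactified $X$ by a closed subscheme $\oOmega$ of a bundle of normal
toric varieties. Alexeev and Brion \cite{AB} compactified it by a moduli
space $M$, whose points are stable toric varieties with a finite map to the
Grassmannian. They constructed a finite morphism
$$
f:\oOmega\to M
$$
extending the identity of $X$, and their paper ends with the expectation
that $f$ is a closed embedding. In other words, a point of Lafforgue's
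space should be determined by the stable toric variety lying over it, and
likewise in families.

We settle this question in every rank. For $r\le 2$, the expectation holds
whatever the grading and the cell (Theorem \ref{ranktwo}). For $r\ge 3$ it
is false. Locally, $f$ is always a base change of the normalization of a
toric variety, followed by a closed embedding (Proposition \ref{charts}),
and Theorem \ref{main} shows that all toric varieties are needed:

\smallskip
\noindent
\emph{Given any affine toric variety, not necessarily normal, and any
$r\ge 3$, its normalization map occurs up to a smooth base change in the
morphism $f$ for $n$ generic hyperplanes in $\bP^{r-1}$, as soon as $n$ is
large.}
\smallskip

Thus $f$ may be ramified, and it may identify arbitrarily many points, even
where $\oOmega$ is nonsingular. An explicit matrix shows that $f$ is not
injective for $13$ lines in the plane (Example 3.4(4)). The spaces
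$\PGL_r^n/\PGL_r$, which motivated Lafforgue's construction, behave no
better: there $f$ is not injective for $r\ge 3$ and $n\ge 10$, and its
fibers are unbounded (Theorem \ref{pgl}).

It was known that the main components of $\oOmega$ and $M$ have the same
normalization; this is how the comparison is stated in \cite{Al2}. For
generic hyperplanes, Hacking, Keel and Tevelev \cite{HKT} interpret the
points of $M$ as stable hyperplane arrangements, and its main component is
Kapranov's Chow quotient \cite{Ka}. Keel and Tevelev
\cite[Sections 1 and 2]{KT} distinguish the Chow quotient, its
normalization, and Lafforgue's main component which lies between them, and
they discuss whether the normalization map of the ambient toric Chow
quotient is bijective. For general toric Hilbert schemes, non-normal main
components were found by Stillman, Sturmfels and Thomas \cite{SST}, see also
\cite{CMT}; Olsson \cite{Ol} gave a logarithmic interpretation of their
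normalization. Those examples do not decide our question, where only
subdivisions into matroid polytopes occur, and where the Pl\"ucker relations
could in principle supply the missing functions.

The form of our main theorem is modelled on the universality theorems of
Mn\"ev and Vakil, see \cite[Chapter 1]{La} and \cite{Va}. We do not use
them, however. They produce singularities from special incidences among
hyperplanes, whereas our arrangements are given by matrices
$(c_{ij}t^{w_{ij}})$ with \emph{general} coefficients $c_{ij}$; all the
structure is carried by the exponents.

The proof has two steps. An integer matrix $w$ defines a subdivision of a
product of two simplices, which extends to a matroid subdivision of the
hypersimplex; this construction is studied in \cite{HJS,FR}. In Section 2 we
compute $f$ near the corresponding strata, in terms of a monoid attached to
the transportation problem with cost $w$. In Section 3 we realize any
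affine monoid in this way with three rows, up to units. The relations of
the monoid are imposed by parallelograms in a web of lines of three
directions, much as in the von Staudt constructions, and the difficulty is
to avoid creating any further element.

Our results are confined to the toric part of the theory of \cite{AB}. We
do not determine the least $n$ for which $f$ fails to be an embedding, nor
do we describe the other components of $M$ through the points that we
construct.

\section{The two compactifications}

\subsection{Preliminaries}

We work over an algebraically closed field $k$ of characteristic zero; see
Section \ref{char} for other characteristics.

An \emph{affine monoid} $H$ is a finitely generated submonoid of a lattice.
We write $H^\times$ for its group of units, and $\tH$ for its saturation in
the group that it generates. The monomials of the algebra $k[H]$ are denoted
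by $\chi^u$. An \emph{affine toric variety} is a variety $\Spec k[H]$. Its
closed orbit is $\Spec k[H^\times]$, and its normalization is
$\Spec k[\tH]$. The preimage of the closed orbit in the normalization is
the closed orbit, and the map between them is the isogeny of tori dual to
$H^\times\subseteq\tH^\times$.

Let $E=E_1\oplus\cdots\oplus E_n$, and let $\Gr\subseteq\bP(V)$ be the
Grassmannian of $r$-planes in $E$, where $V=\Lambda^rE$. We call $r$ the
\emph{rank}. Under $\bG_m^n$, the space $V$ splits into weight spaces $V_s$,
where $s\in\bN^n$ has sum $r$. A \emph{thin Schubert cell} $\Gr_S$ consists
of the points of $\Gr$ whose nonzero components have a prescribed set $S$ of
weights. Then $S$ is the set of lattice points of a \emph{matroid polytope}
$Q$, that is, of the base polytope of an integral polymatroid (a ``convexe
entier'' of \cite{La}). We put $X:=\Gr_S/\bG_m^n$.

A subdivision $\cP$ of $Q$ into matroid polytopes, called its \emph{cells},
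is \emph{regular} if it is induced by some $v:S\to\bR$. This means that the
sets $S\cap C$, $C\in\cP$, are exactly the sets on which $v-\ell$ attains
its minimum, where $\ell$ runs over the linear forms. We need three standard
facts, for which we refer to \cite[Chapters 1 and 2]{La}; for the second,
see \cite{Wh,HH}.

\smallskip
\noindent
(M1) The faces of a matroid polytope are matroid polytopes. The affine span
of each is defined by fixing the sums $x_A:=\sum_{j\in A}x_j$, where $A$
runs over the blocks of a partition of $\{1,\ldots,n\}$.

\smallskip
\noindent
(M2) If $C$ is a matroid polytope, then each lattice point of $dC$ is a sum
of $d$ lattice points of $C$.

\smallskip
\noindent
(M3) Given a $k((t))$-point of $\Gr_S$, let $v(s)$ be the least valuation of
a coordinate of its component in $V_s$. Then $v$ induces a regular matroid
subdivision.
\smallskip

Let $\Gamma\subseteq\bZ^n$ be the group generated by $S$. By (M2), the
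lattice points of a cell generate the intersection of $\Gamma$ with the
linear span of that cell. Let
$$
\deg:\bZ^S\to\Gamma,\quad e_s\mapsto s,
$$
and let $L$ be the kernel of this map.

\begin{definition}
Let $\cP$ be a regular matroid subdivision. An element of $\bN^S$ is
\emph{cellular} if its support lies in a cell. We denote by
$H_{\cP}\subseteq L$ the monoid generated by the differences $m-m'$, where
$m,m'\in\bN^S$ have the same degree and $m'$ is cellular.
\end{definition}

Such monoids describe the charts of the main component of a toric Hilbert
scheme, see \cite{SST,Ol}. By (M2), each element of $\Gamma\cap\Cone(Q)$ is
the degree of a cellular element; hence $H_{\cP}$ generates the group $L$.

The \emph{secondary cone} of $\cP$ consists of the functions $v$ on $S$ such
that, for each cell $C$, some linear form $\ell\le v$ equals $v$ on
$S\cap C$. By the Farkas lemma, its dual is the cone spanned by $H_{\cP}$,
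which is a finite sum of rational polyhedral cones. In particular,
$H_{\cP}$ is an affine monoid.

\subsection{Charts}

We recall the two compactifications, following
\cite[Section 5.3]{AB}. Lafforgue's toric variety $\cA^S$ is glued from the
charts $\Spec k[\tH_{\cP}]$, where $\cP$ runs over the regular matroid
subdivisions of $Q$. Its orbits correspond to these subdivisions, and the
chart of $\cP$ contains the orbit of $\cP'$ if and only if $\cP$ refines
$\cP'$. One forms the bundle
$$
\cA^{S,E}:=\Big(\cA^S\times\prod_{s\in S}(V_s\setminus\{0\})\Big)/\bG_m^S .
$$
It carries a flat family of stable toric varieties in
$\bP(V_S)$, where $V_S:=\bigoplus_{s\in S}V_s$, which extends the family of
orbit closures. Over the orbit of $\cP$, the fibers are unions of toric
varieties with the cells of $\cP$ as moment polytopes. By definition,
$\oOmega$ is the largest closed subscheme of $\cA^{S,E}$ over which this
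family lies in $\Gr$.

Let $M$ be the moduli space of stable toric varieties over $\Gr$ with weight
group $\Gamma$ and moment set $Q$. The family over $\oOmega$ yields the
morphism $f:\oOmega\to M$, which is finite by [loc.~cit.].

Choose a nonzero linear form $p_s$ on each $V_s$, and put
$$
\bA_p:=\prod_{s\in S}\{y_s\in V_s \mid p_s(y_s)=1\}.
$$
The products $\Spec k[\tH_{\cP}]\times\bA_p$ form an open covering of
$\cA^{S,E}$. Over such a chart, consider the subscheme of $\bP(V_S)$ with
equations
\begin{equation}\label{family}
q=q(y_s)\,p_s,\qquad p^m=\chi^{m-m'}p^{m'},
\end{equation}
where $q\in V_s^*$, and $m,m'$ have the same degree, with $m'$ cellular.
Each weight space of its homogeneous coordinate ring is generated by any
cellular monomial of that weight. It has rank one generically, so it is
free. Thus (\ref{family}) is a flat extension of the family of orbit
closures, and hence it is Lafforgue's family.

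The same equations define a flat family over
$\Spec k[H_{\cP}]\times\bA_p$. Let $U'_{\cP}$ be the largest closed
subscheme of this product over which the family lies in $\Gr$.

\begin{proposition}\label{charts}
There is an open subscheme $U_{\cP}$ of $M$ such that:

\smallskip\noindent
(i) The classifying morphism $U'_{\cP}\to M$ is a closed embedding into
$U_{\cP}$.

\smallskip\noindent
(ii) $f^{-1}(U_{\cP})=U'_{\cP}\times_{\Spec k[H_{\cP}]}\Spec k[\tH_{\cP}]$,
and $f$ is the projection to $U'_{\cP}$.

\smallskip\noindent
As $\cP$ and $p$ vary, the $U_{\cP}$ cover the image of $f$.
\end{proposition}

\begin{proof}
By \cite[Section 3.2]{AB}, the section ring of a family of stable toric
varieties is a direct sum of invertible sheaves $\cF_\lambda$ on the base,
where $\lambda\in\Gamma\cap\Cone(Q)$, and it commutes with base change.
Consider the condition that $p^{m'}$ generates $\cF_{\deg m'}$ for every
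cellular $m'$. As the fibers are reduced, it suffices to impose it for the
finitely many monomials $\prod_{s\in S\cap C}p_s$. So it defines an open
subfunctor. Since $M$ is constructed as a quotient by a finite group
\cite[Section 4.1]{AB}, this subfunctor is coarsely represented by an open
subscheme $U_{\cP}$.

The ratios $p^m/p^{m'}$ and $q/p_s$ are regular functions on the base of
every family in the subfunctor, compatible with base change. Hence they are
regular functions on $U_{\cP}$. The family (\ref{family}) over $U'_{\cP}$
belongs to the subfunctor, and these functions pull back to generators
$\chi^{m-m'}$, $q(y_s)$ of the algebra $\cO(U'_{\cP})$. So some morphism
from $U_{\cP}$ to an affine space restricts to a closed embedding of
$U'_{\cP}$. As $U_{\cP}$ is separated, (i) follows.

Next consider a point of $\oOmega$ lying over the orbit of $\cP'$ and over
$([y_s])\in\prod\bP(V_s)$. A monomial $p^m$ is nonzero on the corresponding
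fiber if and only if its support lies in a cell of $\cP'$, and
$p_s(y_s)\ne0$ for each $s$ in this support. Thus the point maps to
$U_{\cP}$ if and only if $\cP$ refines $\cP'$ and all the $p_s(y_s)$ are
nonzero. In other words, $f^{-1}(U_{\cP})$ is the intersection of $\oOmega$
with our chart. This gives the last assertion, and also (ii), because the
subscheme over which a flat family lies in $\Gr$ commutes with base change.
\end{proof}

\begin{corollary}\label{criterion}
If $H_{\cP}$ is saturated for every regular matroid subdivision $\cP$ of
$Q$, then $f$ is a closed embedding.
\end{corollary}

\subsection{Rank two}

\begin{theorem}\label{ranktwo}
If $r\le2$, then $f$ is a closed embedding, for every $E$ and every thin
Schubert cell.
\end{theorem}

\begin{proof}
We check that each $H_{\cP}$ is saturated. Let $W$ be a cell which meets the
relative interior of $Q$. The partition attached to $W$ by (M1) refines that
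attached to $Q$, and the difference of their numbers of blocks is the
codimension of $W$. If $x_A=0$ on $W$ for some block $A$, then the
coordinates $x_j$, $j\in A$, vanish on $Q$ as well; so $A$ is a singleton,
and a block of both partitions. There are at most $r$ other blocks. Hence
$W$ has codimension at most one. If its codimension is one, then $r=2$ and
$W$ lies in a hyperplane $x_A=1$; we call $W$ a \emph{wall}.

It follows that the relative boundary of a wall lies in that of $Q$. So each
wall is a full hyperplane section of $Q$, and distinct walls do not meet in
the relative interior. Let $\epsilon_W:\Gamma\to\bZ$ be the homomorphism
equal to $x_A-1$ on $S$. The function $h_W:=\max(0,\epsilon_W)$ on $S$ lies
in the secondary cone of $\cP$; we regard it as a linear form on $\bZ^S$.
For another wall $W'$, the function $h_{W'}$ is given by the same
homomorphism on the two maximal cells adjacent to $W$.

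Choose lattice points $s$, $s'$ in these two cells, outside $W$. The values
of $x_A$ at these points are $2$ and $0$, so that $s+s'$ belongs to the
group generated by $S\cap W$. Hence there are $m,m'\in\bN^S$, supported in
$W$, such that
$$
u_W:=e_s+e_{s'}+m-m'\in L .
$$
Then $u_W\in H_{\cP}$, $h_W(u_W)=1$, and $h_{W'}(u_W)=0$ for $W'\ne W$.

Let $L'\subseteq L$ be the group generated by the elements supported in a
single cell; clearly, $L'\subseteq H_{\cP}$. We claim that $L'$ contains
every element of $L$ on which all the $h_W$ vanish. Take a homomorphism
$\theta:L\to\bQ/\bZ$ which vanishes on $L'$, and extend it to $\bZ^S$. On
each maximal cell, $\theta$ is given by a homomorphism $\Gamma\to\bQ/\bZ$.
For the two cells adjacent to $W$, these homomorphisms agree on $S\cap W$,
so they differ by $c_W\epsilon_W$ for some $c_W\in\bQ/\bZ$. With the
appropriate signs, $\theta-\sum_W c_Wh_W$ is therefore given by the same
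homomorphism on all maximal cells, and vanishes on $L$. The claim follows,
since the homomorphisms to $\bQ/\bZ$ separate the points of $L/L'$.

Finally, let $u\in\tH_{\cP}$. The integers $h_W(u)$ are nonnegative, and
$u-\sum_W h_W(u)\,u_W\in L'$ by the claim. Thus $u\in H_{\cP}$.
\end{proof}

\subsection{Examples}

\noindent
1) \emph{Four points on a line.} Let $r=2$, $n=4$, and let the $E_j$ be
lines. Then $Q$ is an octahedron. Cut it along $x_1+x_2=1$. The algebra
$k[H_{\cP}]$ is $k[y,z^{\pm1}]$, where
$$
y=p_{12}p_{34}/p_{13}p_{24},\qquad z=p_{14}p_{23}/p_{13}p_{24},
$$
and $U'_{\cP}$ is the curve $y+z=1$, a chart of $\overline M_{0,4}$.

\medskip\noindent
2) \emph{Complete collineations.} Let $n=2$ and $\dim E_1=\dim E_2=r$. The
open cell gives $X=\PGL_r$, and $S$ consists of the $r+1$ lattice points of
a segment. The second differences $e_{i-1}-2e_i+e_{i+1}$ form a basis of
$L$. They lie in every $H_{\cP}$, and so does the opposite of the $i$-th one
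when $i$ is interior to a cell. These elements generate $\tH_{\cP}$, so $f$
is a closed embedding for all $r$.

\section{Matrices}

\subsection{Transportation monoids}

Let $w$ be an integer matrix with $r$ rows and $N$ columns. The
\emph{weight} of a matrix $u$ of the same size is
$\langle w,u\rangle:=\sum w_{ij}u_{ij}$, and its \emph{margins} are its row
and column sums. Let $L_0$ be the lattice of integer matrices with zero
margins.

A matrix $m\in\bN^{r\times N}$ is \emph{optimal} if it has the least weight
among the nonnegative integer matrices with the same margins. By the duality
theorem for the transportation problem \cite[Chapter 21]{Sc}, this is
equivalent to the existence of real numbers $\xi_i$, $\eta_j$ such that
\begin{equation}\label{potentials}
\xi_i+\eta_j\le w_{ij}\ \text{ for all } i,j,
\text{ with equality if } m_{ij}\ne0 .
\end{equation}
In particular, any matrix supported in the support of an optimal one is
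optimal.

\begin{definition}
The monoid $H_w\subseteq L_0$ is generated by the differences $m-m'$, where
$m,m'\in\bN^{r\times N}$ have the same margins and $m'$ is optimal.
\end{definition}

A \emph{cycle} is an element $u=u^+-u^-$ of $L_0$ whose nonzero entries are
alternately $1$ and $-1$ along a cycle of the complete bipartite graph on
the rows and columns. Cycles of length $4$ are \emph{squares}; they generate
$L_0$. Let $K_w$ be the group generated by the squares of weight zero.

\begin{lemma}\label{cycles}
(i) $H_w$ is generated by the cycles $u$ such that $u^-$ is optimal. These
have nonnegative weight, and those of weight zero generate $H_w^\times$.

\smallskip\noindent
(ii) $H_w$ contains every square of nonnegative weight. Thus it generates the
group $L_0$, and $K_w\subseteq H_w^\times$.

\smallskip\noindent
(iii) Let $w'$ be obtained from $w$ by repeating a row (or a column), and let
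$\nu:L_0'\to L_0$ be the map which adds the two copies. Then
$H_{w'}=\nu^{-1}(H_w)\simeq H_w\times\ker\nu$.
\end{lemma}

\begin{proof}
(i) Any element $m-m'$ of $L_0$ is a sum of cycles without cancellation. Each
of them satisfies $u^-\le m'$, so $u^-$ is optimal if $m'$ is. The weight of
$u$ is then nonnegative; if it is zero, $u^+$ is optimal too, and
$-u\in H_w$.

(ii) For a square $u$, the only nonnegative integer matrices with the margins
of $u^-$ are $u^-$ and $u^+$.

(iii) In (\ref{potentials}) we may take $\xi_i=\min_j(w_{ij}-\eta_j)$, which
is the same for the two copies of a row. Hence optimal matrices are preserved
by $\nu$, and by its section which inserts a zero row. Moreover,
$\ker\nu\subseteq K_{w'}$. Columns are treated in the same way.
\end{proof}

\subsection{Local models}

Until the end of Section 3, the $E_j$ are lines, $n=r+N$, and $\Gr_S$ is the
open thin Schubert cell. So $X$ is the space of $n$ hyperplanes in general
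position in $\bP^{r-1}$. We denote by $M^{\rm main}$ the closure of $X$ in
$M$, with its reduced structure.

A point of $\Gr_S$ is the row space of a matrix $(1_r\mid x)$, where $x$ has
size $r\times N$ and no zero minor. Accordingly, we identify $S$ with the
set of pairs $s=(I,J)$, where $I$ is a set of rows and $J$ a set of columns
of the same cardinality $|s|$. We take for the $p_s$ the Pl\"ucker
coordinates, with signs such that $p_s/p_\emptyset=\det x_{I,J}$. Two
elements of $\bN^S$ have the same degree if and only if they have the same
number of terms, and use each row and each column the same number of times.

A \emph{matching} of $s=(I,J)$ is a bijection $\sigma:I\to J$, regarded as an
element of $\bN^{r\times N}$. For each $s$ choose an optimal matching
$\sigma_s$, and put
$$
v(s):=\langle w,\sigma_s\rangle,\qquad
D_s:=\sum_\sigma\sgn(\sigma)\,\chi^{\sigma-\sigma_s}\in k[H_w],\qquad
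D:=\prod_{s\in S}D_s,
$$
where $\sigma$ runs over the matchings of $s$. Then
$X=\Spec k[L_0][D^{-1}]$. Also, $v(s)$ is the valuation of the corresponding
minor of $(c_{ij}t^{w_{ij}})$, for general $c_{ij}\in k$. By (M3), $v$ induces
a regular matroid subdivision $\cP$.

\begin{proposition}\label{model}
With this notation, the morphism $f$ over $U_{\cP}$ is
$$
f^{-1}(U_{\cP})=\Spec k[\tH_w][D^{-1}]\longrightarrow
\Spec k[H_w][D^{-1}]=M^{\rm main}\cap U_{\cP}.
$$
Moreover, $D$ is not identically zero on the closed orbit of $\Spec k[H_w]$.
\end{proposition}

\begin{proof}
Define $\mu:\bZ^S\to\bZ^{r\times N}$ by $\mu(e_s)=\sigma_s$. It has a section
$\iota$, which sends each matrix entry to the corresponding pair of
cardinality one. We have $\mu(L)=L_0$, $\iota(L_0)\subseteq L$, and
$\langle v,m\rangle=\langle w,\mu(m)\rangle$. The kernel of $\mu$ on $L$ has
the basis
$$
u_s:=e_s+(|s|-1)\,e_\emptyset-\iota(\sigma_s),\qquad |s|\ge2 .
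$$

We claim that $m\in\bN^S$ is cellular if and only if $\mu(m)$ is optimal.
If $\mu(m)$ satisfies (\ref{potentials}), then
$(I,J)\mapsto\sum_{i\in I}\xi_i+\sum_{j\in J}\eta_j$ is the restriction to $S$
of a linear form. It is at most $v$, with equality on the support of $m$;
so $m$ is cellular. Conversely, let $m$ be cellular, with $d$ terms, and let
$m_1\in\bN^{r\times N}$ have the same margins as $\mu(m)$. These margins are
at most $d$. By K\H{o}nig's edge-coloring theorem \cite[Chapter 20]{Sc},
$m_1$ is a sum of $d$ matchings, some possibly empty. The underlying pairs
form an element $m_2\in\bN^S$ of the same degree as $m$. As $m$ is cellular,
$$
\langle w,\mu(m)\rangle=\langle v,m\rangle\le\langle v,m_2\rangle
\le\langle w,m_1\rangle .
$$
This proves the claim.

By the claim, $\mu(H_{\cP})\subseteq H_w$ and
$\iota(H_w)\subseteq H_{\cP}$. Also, $\pm u_s\in H_{\cP}$, since $\mu$ maps
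both the positive and the negative part of $u_s$ to $\sigma_s$. Therefore
$$
H_{\cP}=\iota(H_w)\oplus\bigoplus_{|s|\ge2}\bZ u_s .
$$

On $\Gr$ we have the relations
$p_s\,p_\emptyset^{|s|-1}=\sum_\sigma\sgn(\sigma)\,p^{\iota(\sigma)}$.
Restricting them to the family (\ref{family}) and dividing by the cellular
monomial $p^{\iota(\sigma_s)}$, we obtain $\chi^{u_s}=D_s$ on $U'_{\cP}$.
Hence $\cO(U'_{\cP})$ is a quotient of $k[H_w][D^{-1}]$. But $U'_{\cP}$
contains $X$, and $k[H_w][D^{-1}]$ injects into $\cO(X)$. So
$U'_{\cP}=\Spec k[H_w][D^{-1}]$. This scheme is integral with $X$ as a dense
open subset, and the first assertion follows from Proposition \ref{charts}.

The restriction of $D_s$ to the closed orbit is the sum of its terms with
$\sigma$ optimal. This is a nonempty signed sum of distinct characters of a
torus, and hence is nonzero.
\end{proof}

\subsection{Examples}

\noindent
1) \emph{Two rows.} Order the columns so that $w_{2j}-w_{1j}$ is
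nondecreasing. The squares in consecutive columns form a basis of $L_0$, and
$H_w$ is the product of a copy of $\bN$ for each strict increase and a copy
of $\bZ$ for each equality. We recover nonsingular charts of
$\overline M_{0,n}$.

\medskip\noindent
2) \emph{Three rows.} Here there are also cycles of length $6$, which we call
\emph{hexagons}. Up to sign, they are the matrices
\begin{equation}\label{hexagon}
(e_2-e_1)\otimes e_z+(e_3-e_2)\otimes e_{z'}+(e_1-e_3)\otimes e_{z''},
\end{equation}
where $z,z',z''$ are distinct columns. Unlike a square, a hexagon of
nonnegative weight need not have an optimal negative part.

\section{Universality}

\subsection{Webs}\label{webs}

Let $\Lambda$ be an abelian group, and $Z$ a nonempty finite set of triples
$z=(a,b,c)\in\Lambda^3$ such that $a+b=c$. Denote by $A$, $B$, $C$ the three
projections of $Z$. One may picture $Z$ as a set of points in a plane, and
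$A$, $B$, $C$ as the lines through them in three directions.

Consider matrices with three rows, and columns indexed by $Z$. Pairing with
the matrix whose column $z$ is $(0,a,c)$ yields a homomorphism
$$
\phi:L_0\to\Lambda .
$$
Its values on the squares are the differences $a-a'$, $b-b'$, $c-c'$, and
its value on the hexagon (\ref{hexagon}) is $a+b'-c''$.

Let $K\subseteq L_0$ be generated by the squares on which $\phi$ vanishes.
Fix $z_0\in Z$. The classes in $L_0/K$ of
$$
(e_2-e_1)\otimes(e_z-e_{z_0}),\quad
(e_3-e_2)\otimes(e_z-e_{z_0}),\quad
(e_3-e_1)\otimes(e_z-e_{z_0})
$$
depend only on $a$, on $b$, and on $c$, respectively. We denote them by
$\alpha(a)$, $\beta(b)$, $\gamma(c)$. They generate $L_0/K$, and
\begin{equation}\label{additive}
\alpha(a)+\beta(b)=\gamma(c)\quad\text{for all }(a,b,c)\in Z.
\end{equation}

Now let $P$ be an affine monoid which generates the lattice $\Lambda$. We say
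that an element of $\Lambda$ is \emph{signed} if it lies in $P\cup(-P)$.

\begin{definition}\label{web}
$Z$ is a \emph{web for} $P$ if the following conditions hold.

\smallskip\noindent
(i) All elements of $A-A$, $B-B$, $C-C$ and $A+B-C$ are signed.

\smallskip\noindent
(ii) $A-A$ contains a set of generators of $P$.

\smallskip\noindent
(iii) For any maps $\alpha$, $\beta$, $\gamma$ from $A$, $B$, $C$ to an
abelian group $G$ which satisfy (\ref{additive}), there is a homomorphism
$h:\Lambda\to G$ such that $\alpha-h$, $\beta-h$ and $\gamma-h$ are constant.
\end{definition}

The last condition is a rigidity property, of the kind familiar for Freiman
homomorphisms in additive combinatorics.

\begin{lemma}\label{realize}
If $Z$ is a web for $P$, then there is an integer matrix $w$ with three rows
and $|Z|$ columns such that $H_w=\phi^{-1}(P)\simeq P\times\ker\phi$ and
$H_w^\times=K_w$.
\end{lemma}

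\begin{proof}
Choose a homomorphism $\lambda:\Lambda\to\bZ$ which is zero on $P^\times$ and
positive on $P\setminus P^\times$. A signed element on which $\lambda$ is
nonnegative belongs to $P$. Let $w$ have the columns
$(0,\lambda(a),\lambda(c))$, so that the weight on $L_0$ is
$\lambda\circ\phi$.

By (i), $\phi$ takes a signed value on every cycle. So
$\phi(H_w)\subseteq P$ by Lemma \ref{cycles}(i). By (ii) and Lemma
\ref{cycles}(ii), $P$ is generated by the images of squares in $H_w$. Hence
$\phi(H_w)=P$, and $\phi$ is surjective.

Apply (iii) to the maps with values in $L_0/K$ defined above. They vanish on
the coordinates of $z_0$. It follows that $h\circ\phi$ agrees with the
quotient map $L_0\to L_0/K$ on the displayed generators. Thus
$\ker\phi=K\subseteq K_w\subseteq H_w$, and $H_w=\phi^{-1}(P)$. This is a
product, since $\Lambda$ is free. Finally, $H_w^\times=\phi^{-1}(P^\times)$
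is generated by $K$ and by squares which map to $P^\times$; these have weight
zero.
\end{proof}

\subsection{Construction}

Condition (iii) asks for many relations among the elements of a web, while
(i) forbids elements of $A+B$ to come close to $C$, except in prescribed
ways. To reconcile them, we impose each relation in a separate block, and tie
the blocks from a distance to an arithmetic progression.

\begin{proposition}\label{existence}
Every affine monoid admits a web.
\end{proposition}

\begin{proof}
Choose finitely many generators of $P$, and finitely many relations among
them which present the abelian group $\Lambda$. Write each relation as an
equality between two sums of generators. Let $g_1,\ldots,g_l$ be a sequence
of generators which contains all of them, and in which each side of each
relation occurs as a string of consecutive terms. Put
$$
A_0:=\{g_1+\cdots+g_i\mid 0\le i\le l\},\qquad \pi:=g_1+\cdots+g_l .
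$$

A \emph{parallelogram} is a quadruple $(a,a',e,e')$ in $A_0$ such that
$a'-a=e'-e$. Suppose that a map $\alpha:A_0\to G$ satisfies
\begin{equation}\label{para}
\alpha(a')-\alpha(a)=\alpha(e')-\alpha(e)
\end{equation}
for all parallelograms. Then the increment of $\alpha$ along the step $g_i$
depends only on the generator $g_i$, and these increments satisfy the chosen
relations. Hence $\alpha$ is the sum of a constant and a homomorphism
$\Lambda\to G$.

Number the parallelograms by $q=1,\ldots,R$, and put $d:=3R$. Let
$$
B_0=C_0:=\{0,\pi,2\pi,\ldots,d\pi\}.
$$
For the $q$-th parallelogram $(a,a',e,e')$, put $t_q:=(d+3q)\pi$ and
$$
B_q:=\{t_q,\ t_q+a-e\},\qquad C_q:=\{t_q+a,\ t_q+a'\}.
$$
Finally, let
$$
A:=A_0\cup\{-d\pi\},\qquad B:=\bigcup_{q=0}^R B_q,\qquad
C:=\bigcup_{q=0}^R C_q,
$$
and let $Z$ be the set of all solutions of $a+b=c$ in $A\times B\times C$.
It contains, for each $q\ge1$, the triples
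\begin{equation}\label{block}
\begin{gathered}
(a,\ t_q,\ t_q+a),\qquad (e,\ t_q+a-e,\ t_q+a),\\
(a',\ t_q,\ t_q+a'),\qquad (e',\ t_q+a-e,\ t_q+a'),
\end{gathered}
\end{equation}
and also the triples
\begin{equation}\label{ruler}
(0,j\pi,j\pi)\quad(0\le j\le d),\qquad
(\pi,j\pi,(j+1)\pi)\quad(0\le j<d),
\end{equation}
\begin{equation}\label{link}
(-d\pi,\ d\pi,\ 0),\qquad (-d\pi,\ t_q,\ 3q\pi)\quad(1\le q\le R).
\end{equation}
In particular, $A$, $B$, $C$ are the projections of $Z$. Condition (ii) of
Definition \ref{web} is clear.

We check (iii). The triples (\ref{block}) imply (\ref{para}). After
subtracting a homomorphism and suitable constants from $\alpha$, $\beta$,
$\gamma$, we may thus assume that $\alpha=0$ on $A_0$ and $\beta(0)=0$. Then
(\ref{ruler}) shows that $\beta$ vanishes on $B_0$, and $\gamma$ on $C_0$.
Next, (\ref{link}) gives $\alpha(-d\pi)=0$, and then $\beta(t_q)=0$. Using
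(\ref{block}) again, we see that $\gamma$ vanishes on $C_q$, and $\beta$ on
$B_q$.

It remains to check (i). Call the elements of $A_0-A_0$ \emph{small}. A small
element $x$ is signed, and $\pi\pm x\in P$. Hence, for any $j\in\bZ$:

\smallskip\noindent
(a) the sum of $j\pi$ and one small element is signed;

\smallskip\noindent
(b) the sum of $j\pi$ and at most $|j|$ small elements is signed.
\smallskip

For $q\ge1$, each element of $B_q$ or $C_q$ is the sum of $t_q$ and a small
element, and the differences within $B_q$ or within $C_q$ are small. So (a)
covers $A-A$, the differences within a block, and those involving $B_0$ or
$C_0$. The other elements of $B-B$ and $C-C$ are covered by (b).

Now let $x\in A$, $b\in B_q$ and $c\in C_{q'}$. Assume first that
$x\in A_0$. If $q=q'=0$, then $x+b-c$ is signed by (a). If $q=q'\ge1$, it is
one of the small elements $x-a$, $x-a'$, $x-e$, $x-e'$. If $q\ne q'$, it is
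the sum of $j\pi$, where $|j|\ge3$, and of at most three small elements; so
(b) applies. Assume next that $x=-d\pi$. If $q=0$ or $q'=0$, then (a)
applies. Otherwise, $x+b-c$ is the sum of two small elements and of $j\pi$,
where $j=3(q-q')-d\le-3$, and (b) applies.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
For any affine monoid $P$, there is an integer $N_0$ with the following
property. Let $r\ge3$ and $n\ge r+N_0$, and consider $f:\oOmega\to M$ for $n$
hyperplanes in general position in $\bP^{r-1}$. Then there are an open
subscheme $U$ of $M$ and a cartesian square
$$
\CD
f^{-1}(U) @>>> \Spec k[\tP]\\
@V{f}VV @VVV\\
M^{\rm main}\cap U @>{g}>> \Spec k[P]
\endCD
$$
where the right vertical arrow is the normalization, $g$ is smooth, and the
image of $g$ meets the closed orbit.
\end{theorem}

\begin{proof}
By Proposition \ref{existence}, $P$ admits a web $Z$; let $N_0:=|Z|$. Take
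the matrix of Lemma \ref{realize}, and repeat rows and columns until its size
is $r\times(n-r)$. By Lemma \ref{cycles}(iii), the resulting matrix $w$
satisfies $H_w\simeq P\times\bZ^e$ for some $e$. Let $U$ be the open
subscheme $U_{\cP}$ of Proposition \ref{model}. Then $M^{\rm main}\cap U$ is
an open subset of $\Spec k[P]\times\bG_m^e$ which meets the closed orbit, and
$f^{-1}(U)$ is its preimage in $\Spec k[\tP]\times\bG_m^e$. We take for $g$
the first projection.
\end{proof}

The translates of the image of $g$ under the torus cover $\Spec k[P]$, so that
every germ of the normalization map is realized. Note also that $f^{-1}(U)$
is integral. Thus the theorem is unaffected if one replaces $\oOmega$ and $M$
with their main components. Together with Theorem \ref{ranktwo}, it yields:

\begin{corollary}
The morphism $f$ is a closed embedding for all thin Schubert cells of rank
$r$ if and only if $r\le2$.
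\end{corollary}

\subsection{Examples}

In the first three examples $\Spec k[\tP]$ is nonsingular, and hence so is
the open subset $f^{-1}(U)$ of Lafforgue's space.

\medskip\noindent
1) \emph{Cusps.} Let $P\subset\bN$ be generated by $2$ and $3$. Then $f$ is
injective over $U$, but its differential has a kernel along a divisor. The
other numerical semigroups give all monomial curve singularities.

\medskip\noindent
2) \emph{Large fibers.} Given $d\ge2$, let
$$
P:=\{(i,j)\in\bZ^2\mid i\ge1\}\cup(\{0\}\times d\bZ).
$$
Then $\tP=\bN\times\bZ$, and $\tP^\times/P^\times$ is cyclic of order $d$. So
$f$ has degree $d$ on a boundary divisor: the same stable toric variety lies
over $d$ distinct points of $\oOmega$. In particular, one cannot repair the
expectation by passing to semi-normalizations.

\medskip\noindent
3) \emph{Failure in codimension two.} Let
$P:=\bN^2\setminus\{(1,0),(0,1)\}$. Then $f$ is an isomorphism onto
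$M^{\rm main}\cap U$ outside a subset of codimension two, along which this
variety does not satisfy Serre's condition $(S_2)$.

\medskip\noindent
4) \emph{Thirteen lines.} The general construction is wasteful. Let
$$
w=\begin{pmatrix}
0&0&0&0&0&0&0&0&0&0\\
0&1&1&2&0&2&10&11&10&11\\
1&1&2&2&102&102&111&111&112&112
\end{pmatrix}.
$$
In the notation of Section \ref{webs}, with $\Lambda=\bZ$, we have $K=K_w$
and
$$
\begin{gathered}
A=\{0,1,2,10,11\},\qquad B=\{0,1,100,101,102\},\\
C=\{1,2,102,111,112\}.
\end{gathered}
$$
The relations (\ref{additive}) for the first four columns, the next two, and
the last four give, respectively, the three equalities
$$
2\big(\alpha(1)-\alpha(0)\big)=\alpha(2)-\alpha(0)
=\beta(102)-\beta(100)=2\big(\alpha(11)-\alpha(10)\big).
$$
So, if $u\in L_0$ represents $\alpha(1)-\alpha(0)-\alpha(11)+\alpha(10)$,
then $2u\in K_w$.

We show that $u\notin H_w^\times$. Define $\epsilon:\bZ\to\bZ/2\bZ$ by
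$\epsilon(1)=1$, and $\epsilon(x)=0$ for $x\ne1$. All ten columns satisfy
$\epsilon(a)+\epsilon(b)=\epsilon(c)$. Pairing with the matrix
$(\epsilon(w_{ij}))$ gives a homomorphism $L_0\to\bZ/2\bZ$ which vanishes on
$K_w$ and is nonzero on $u$. Its value on the hexagon (\ref{hexagon}) is
$\epsilon(a)+\epsilon(b')-\epsilon(c'')$. Now the only solution of $a+b=c$ in
$A\times B\times C$, apart from the ten columns, is $(1,101,102)$. So our
homomorphism vanishes on all hexagons of weight zero, except those with
$a=1$ and $b'=101$. For these, $a'\ge10$. The negative part of such a hexagon
contains the entries $(1,z)$ and $(2,z')$, and replacing them with $(2,z)$
and $(1,z')$ lowers its weight. So it is not optimal, and neither is the
positive part, which has the same weight and margins. By Lemma
\ref{cycles}(i), the homomorphism vanishes on $H_w^\times$.

Hence $u$ has order $2$ in $\tH_w^\times/H_w^\times$. By Proposition
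\ref{model} and Lemma \ref{cycles}(iii), \emph{$f$ is not injective whenever
$r\ge3$ and $n\ge r+10$}.

\section{Generalizations}

\subsection{Products of projective linear groups}

Let now $n=N$, let each $E_j$ be $k^r$, and let $S$ be the set of all
$s\in\bN^N$ with sum $r$. The cell $\Gr_S$ consists of the images of the maps
$(g_1,\ldots,g_N):k^r\to E$, where $g_j\in\GL_r$; so $X=\PGL_r^N/\PGL_r$, see
\cite{La}. We restrict $f$ to the tuples of diagonal matrices. Their
degenerations are governed by arrangements of tropical hyperplanes, as in
\cite{DS,CS}.

\begin{theorem}\label{pgl}
Let $r\ge3$, and consider $f:\oOmega\to M$ for $\PGL_r^N/\PGL_r$. If
$N\ge10$, then $f$ is not injective. Given any $d$, some fiber of $f$ has at
least $d$ points, for all large $N$.
\end{theorem}

\begin{proof}
Let $w$ be an integer matrix of size $r\times N$. Assume that some $u\in L_0$
satisfies $du\in K_w$, and has order $d$ modulo $H_w^\times$. For $d=2$ and
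$N\ge10$, such data are provided by Example 3.4(4) and Lemma
\ref{cycles}(iii). For any $d$ and large $N$, they are provided in the same
way by Lemma \ref{realize}, applied to the monoid of Example 3.4(2). We show
that $f$ then has a fiber with at least $d$ points.

If $g_j=\diag(x_{1j},\ldots,x_{rj})$, then the nonzero Pl\"ucker coordinates
are, up to sign, the monomials $x^\kappa=\prod_i x_{i\kappa(i)}$, where
$\kappa$ runs over the maps from rows to columns. We regard $\kappa$ as an
element of $\bN^{r\times N}$. The corresponding coordinate has weight
$s(\kappa):=\sum_i e_{\kappa(i)}$. For each $s\in S$, choose an optimal
$\kappa_s$ with $s(\kappa_s)=s$, and let $p_s$ be the coordinate which
restricts to $x^{\kappa_s}$. Define $\mu:L\to L_0$ by $e_s\mapsto\kappa_s$.
By (M3), the function $v(s):=\langle w,\kappa_s\rangle$ induces a regular
matroid subdivision $\cP$.

For $\eta\in\bR^N$, let $J_i(\eta)$ be the set of columns $j$ at which
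$w_{ij}-\eta_j$ is least, and put $J(\eta):=\prod_iJ_i(\eta)$. The function
$v-\eta$ attains its minimum on the set
$S(\eta):=\{s(\kappa)\mid\kappa\in J(\eta)\}$, and $\kappa_s\in J(\eta)$ for
each $s$ in this set. By (\ref{potentials}), cellular elements thus go to
optimal matrices, so that $\mu(H_{\cP})\subseteq H_w$. Also,
$\kappa-\kappa_{s(\kappa)}\in H_w$ for all $\kappa$. By Proposition
\ref{charts}, the map from the torus $\Spec k[L_0]$ to $X$ extends to a
commutative square
\begin{equation}\label{square}
\CD
\Spec k[\tH_w] @>>> f^{-1}(U_{\cP})\\
@VVV @VV{f}V\\
\Spec k[H_w] @>>> U'_{\cP}.
\endCD
\end{equation}

Next, $L_0=\mu(L)+K_w$. Indeed, fix two columns $j,j'$, and order the rows so
that $w_{ij'}-w_{ij}$ is nondecreasing. Let $\kappa^{(l)}$ send the first $l$
rows to $j'$, and the others to $j$. Then $\kappa^{(l)}$ is optimal, and any
other optimal map with the same margins differs from it by an element of
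$K_w$. Hence $\mu(L)+K_w$ contains the second differences
$\kappa^{(l-1)}-2\kappa^{(l)}+\kappa^{(l+1)}$. These are the squares in
consecutive rows, and they generate all squares in the columns $j,j'$. So we
may write
$$
u=\mu(u')+u'',\qquad u'\in L,\quad u''\in K_w .
$$

We claim that $u'$ is a unit of $\tH_{\cP}$. It suffices to show that
$\langle\ell,u'\rangle=0$ for each function $\ell:S\to\bR$ which is linear on
every cell. Let $\eta^i$ be the $i$-th row of $w$, so that $J_i(\eta^i)$
contains all the columns. Let $w'$ be a real matrix whose $i$-th row is a
linear form equal to $\ell$ on $S(\eta^i)$. Suppose that
$j,j'\in J_i(\eta)$. Then $j,j'\in J_i(\eta')$ for every $\eta'$ in the
segment from $\eta$ to $\eta^i$. So each $S(\eta')$ contains two points which
differ by $e_j-e_{j'}$, and the slope of $\ell$ on $S(\eta')$ in this
direction is defined. It is locally constant along the segment, because a
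small change of $\eta'$ can only shrink $S(\eta')$. Therefore
\begin{equation}\label{slope}
\text{the slope of $\ell$ on $S(\eta)$ along $e_j-e_{j'}$ is }
w'_{ij}-w'_{ij'} .
\end{equation}

This has two consequences. First,
$\ell(s(\kappa))-\langle w',\kappa\rangle$ is constant on each $J(\eta)$. The
constant depends on $\eta$ in a locally constant way, and hence not at all.
So $\ell=w'\circ\mu$ on $L$. Second, $w'$ vanishes on $K_w$: given a square
of weight zero in rows $i,i'$ and columns $j,j'$, we may choose $\eta$ with
$J_i(\eta)=J_{i'}(\eta)=\{j,j'\}$, and apply (\ref{slope}) to both rows. As
$d\mu(u')\in K_w$, we get $\langle\ell,u'\rangle=0$, which proves the claim.

Thus $\chi^{u'}$ is a regular function on $f^{-1}(U_{\cP})$, and its
pull-back in (\ref{square}) is $\chi^{u-u''}$. Consider a fiber of the left
vertical arrow over a point of the closed orbit. On this fiber $\chi^{u''}$
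is a nonzero constant, while $\chi^u$ takes $d$ distinct values. Its image
therefore contains $d$ distinct points of one fiber of $f$.
\end{proof}

\subsection{Positive characteristic}\label{char}

Both compactifications are defined over $\bZ$, see \cite{La} and
\cite[Section 5.1]{AB}. We used the characteristic only to count the points
in the kernel of an isogeny of tori. So Theorems \ref{ranktwo} and
\ref{main} hold over any algebraically closed field, with the same proofs.
The assertions about fibers with $d$ points hold when $d$ is prime to the
characteristic. In particular, the explicit bounds in Example 3.4(4) and
Theorem \ref{pgl} are valid in characteristic different from $2$.

\end{document}
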